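\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{pf}[1][Proof]
{\par\medskip\noindent {\it #1 --- \ }}
{\hfill\nobreak $\Box$ \par\bigbreak}

\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\setcounter{tocdepth}{1}
\baselineskip 15pt
\title{On finite complete sets of self-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bella\"iche proved, using the Mordell--Weil--N\'eron theorem, that a self-correspondence on a curve with infinitely many finite complete sets leaves a non-constant rational function invariant. We prove this in a few lines, over any field, by constructing the function with Riemann's inequality and counting zeros and poles. The same method in two variables shows that three irreducible finite equiramified complete sets are enough. This reproves Bella\"iche's sharp bound in characteristic zero and extends it to every characteristic.
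\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a curve over a field $k$, with algebraic closure $\bar k$. (Curves are smooth, proper and geometrically connected.) A {\it self-correspondence} on $C$ consists of a non-empty finite disjoint union of curves $D$ and of two $k$-morphisms $\pi_1,\pi_2:D\to C$, each of them non-constant and separable on all the components of $D$.

We use the vocabulary of \cite{Be}. A set $S\subset C(\bar k)$ is {\it complete} when $\pi_1^{-1}(S)=\pi_2^{-1}(S)$, and the minimal non-empty complete sets are called {\it irreducible}. A complete set $S$ is {\it equiramified} when $\pi_1$ and $\pi_2$ have the same ramification index at each point of $\pi_1^{-1}(S)$, and {\it \'etale} when these indices are all $1$. A rational function $h$ on $C$ is {\it invariant} if $h\circ\pi_1=h\circ\pi_2$, and $D$ is {\it finitary} if $k(C)$ contains a non-constant invariant function.

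\par\bigskip
The purpose of this note is to give elementary proofs of the two main theorems of Bella\"iche's paper \cite{Be}. Here is the first (see \S\ref{secfinitary}, and Corollary~\ref{six} for its longer form).

\begin{itheorem}[Bella\"iche]\label{one}
A self-correspondence has infinitely many finite complete sets if and only if it is finitary.
\end{itheorem}

The proof in \cite{Be}, inspired by work of Krishnamoorthy \cite{Kr}, specializes to a finitely generated field and applies the Mordell--Weil--N\'eron theorem to the Jacobian of $C$. Its author remarks that a purely geometric proof seems difficult to find. In characteristic zero and for $D$ irreducible, Bell, Moosa and Topaz \cite{BMT} have a theorem valid in all dimensions, whose proof also depends on finiteness theorems over finitely generated fields. Elementary arguments have been given for related statements in characteristic zero. Buchacher \cite{Bu} treats correspondences between projective lines, and obtains a relation $f\circ\pi_1=f'\circ\pi_2$ with two possibly different functions. Piene and Shapiro \cite{PS} construct an invariant function when the finite orbits are uncountably many, or when sufficiently many of them have size below a given bound.

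Our proof takes one paragraph. We look for a function $h$ with poles on one finite complete set and constant on each of several others. Being constant on a set $S$ costs $|S|-1$ linear conditions, one fewer than vanishing on $S$, but it makes $h\circ\pi_1-h\circ\pi_2$ vanish at every point above $S$. With enough sets, this saving gives $h\circ\pi_1-h\circ\pi_2$ more zeros than poles.

\par\medskip
The second result bounds the number of finite complete sets (see \S\ref{secthree}).

\begin{itheorem}\label{two}
Over any field, a self-correspondence with three distinct irreducible finite equiramified complete sets is finitary.
\end{itheorem}

In characteristic zero this is due to Bella\"iche, who studies the eigenvalues of an operator $T_D$ on a filtered ring of functions, and concludes by a graph-theoretic argument and Theorem~\ref{one}. In characteristic $p$ that method shows that $T_D$ satisfies a polynomial equation, a consequence of Theorem~\ref{two} that we recover in \S\ref{secoperator}. The full conclusion is obtained there in characteristic $p$ when $C=\P^1$, when $k$ is algebraic over a finite field, or when $D$ is symmetric \cite[\S2.3]{Be}; the general case appears to be new. For $C=\P^1$ over $\C$, the statement is also known in the theory of shared values (see \cite[\S4]{DZ}). Earlier bounds of this kind, under other hypotheses, are due to Hallouin and Perret \cite{HP} and to Krishnamoorthy \cite{Kr}.

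To prove Theorem~\ref{two} we choose a function $F$ on $C\times C$ vanishing to high order on $S_i\times S_i$ for each of the three sets $S_i$. Counting zeros and poles shows that $F(x,y)=0$ whenever $x$ and $y$ lie in the same irreducible complete set. Almost all these sets are therefore finite, and Theorem~\ref{one} applies.

\par\medskip
Both proofs are instances of the classical method of auxiliary functions of Thue, Siegel and Stepanov, in the form that Bombieri gave it on curves \cite{Bo}. Counting logarithmic forms, rather than functions, is a known way to produce invariant functions from invariant hypersurfaces; see \cite{Ca}. We use no result of \cite{Be}, but we borrow from it the argument of Lemma~\ref{infinite}, which is not needed for Theorems~\ref{one} and~\ref{two}.

\tableofcontents

\section{Self-correspondences}

\subsection{Curves}
Let $g$ be the genus of $C$. For a divisor $E$ on $C_{\bar k}$, let $L(E)$ be the space of rational functions $f$ with $\operatorname{div} f+E\geq 0$, together with $0$. We use Riemann's inequality
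$$\dim L(E)\geq \deg E+1-g,$$
the formula $\deg \pi^\ast E=\deg\pi\cdot\deg E$ for a non-constant morphism of curves $\pi$, and the fact that a non-zero rational function on a curve has as many zeros as poles, counted with multiplicity.

\subsection{Complete sets}\label{seccomplete}
Consider the undirected graph on $C(\bar k)$ in which each $z\in D(\bar k)$ is an edge joining $\pi_1(z)$ and $\pi_2(z)$. The complete sets are the unions of its connected components, and the irreducible ones are the components themselves. Since $\pi_1$ and $\pi_2$ are separable, they have finitely many ramification points, so only finitely many irreducible complete sets fail to be \'etale.

For a finite set $S$, write $\Delta_S=\sum_{x\in S}[x]$. By definition, if $S$ is complete and equiramified, in particular if it is complete and \'etale, then
\begin{equation}\label{pull}
\pi_1^\ast\Delta_S=\pi_2^\ast\Delta_S.
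\end{equation}

\subsection{The base field}\label{secbase}
Let $k(D)$ be the product of the function fields of the components of $D$. The invariant functions form the kernel of the $k$-linear map $\pi_1^\ast-\pi_2^\ast:k(C)\to k(D)$, and $D$ is finitary exactly when this kernel has dimension $>1$. The corresponding map for $D_{\bar k}$ is obtained by applying $\bar k\otimes_k-$. Hence $D$ is finitary if and only if $D_{\bar k}$ is, and we may assume that $k=\bar k$ in all the proofs of Section~\ref{secfinite}.

\section{Finite complete sets}\label{secfinite}

\subsection{Finitary self-correspondences}\label{secfinitary}

\begin{pf}[Proof of Theorem~\ref{one}]
The fibers of a non-constant invariant function $C\to\P^1$ are infinitely many finite complete sets.

Conversely, suppose that there are infinitely many finite complete sets. By \S\ref{seccomplete}, infinitely many of them are irreducible and \'etale. Pick one, $S_0$, of cardinality $s$, and then $m=g+s+1$ others, $S_1,\dots,S_m$. Put $S=S_1\cup\dots\cup S_m$, and let $n$ be the integer such that
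$$|S|-s\leq ns<|S|.$$
It is positive, since $|S|\geq m>s$. For a function in $L(n\Delta_{S_0})$, being constant on each of $S_1,\dots,S_m$ amounts to $|S|-m$ linear conditions. The solutions form a space of dimension at least
$$(ns+1-g)-(|S|-m)\ \geq\ m-s+1-g\ =\ 2,$$
so there is a non-constant solution $h$. Consider $u=h\circ\pi_1-h\circ\pi_2$ on a component of $D$, and let $d$ be the degree of $\pi_1$ on that component. By (\ref{pull}), the poles of $u$ are bounded by the divisor $n\pi_1^\ast\Delta_{S_0}$, of degree $dns$. On the other hand, $u$ vanishes at each of the $d|S|$ points $z$ with $\pi_1(z)\in S$, because $\pi_1(z)$ and $\pi_2(z)$ lie in the same $S_i$. As $dns<d|S|$, we get $u=0$. Thus $h$ is invariant.
\end{pf}

\subsection{The number of irreducible finite complete sets}\label{secthree}

Let $S_1,S_2,S_3$ be three distinct, hence disjoint, irreducible finite equiramified complete sets. Put $s_i=|S_i|$ and $\Delta_i=\Delta_{S_i}$. Call a pair of non-constant morphisms $\sigma,\tau:X\to C$ from a curve $X$ {\it admissible} if
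$$\sigma^\ast\Delta_i=\tau^\ast\Delta_i\qquad(i=1,2,3).$$
Such morphisms have the same degree. By (\ref{pull}), the pair $(\pi_1,\pi_2)$ is admissible on every component of $D$.

\begin{lemma}\label{path}
If $x$ and $y$ lie in the same irreducible complete set, there are an admissible pair $\sigma,\tau:X\to C$ and a point $z\in X$ with $\sigma(z)=x$ and $\tau(z)=y$.
\end{lemma}
\begin{pf}
Write $x\sim y$ for the conclusion. This relation is reflexive and symmetric, and holds between the two ends of an edge, so it suffices to see that it is transitive. Let $(X,\sigma,\tau,z)$ and $(X',\sigma',\tau',z')$ give $x\sim y$ and $y\sim w$. The fiber product of $\tau$ and $\sigma'$ is finite and flat over $X$ and over $X'$. Hence the normalization $Y$ of one of its irreducible components through $(z,z')$ is a curve, with non-constant projections $p:Y\to X$ and $p':Y\to X'$. Since $\tau p=\sigma'p'$, the pair $(\sigma p,\tau'p')$ is admissible, and any point of $Y$ above $(z,z')$ gives $x\sim w$.
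\end{pf}

Fix a point $P\notin S_1\cup S_2\cup S_3$ and put $U=C-\{P\}$. We view the elements of $L(nP)\otimes_k L(nP)$ as regular functions on $U\times U$.

\begin{lemma}\label{aux}
There are an integer $n>0$ and a non-zero $F\in L(nP)\otimes_k L(nP)$ such that, for every admissible pair $\sigma,\tau:X\to C$, the rational function $F(\sigma,\tau)$ on $X$ is zero.
\end{lemma}
\begin{pf}
Let $t$ be a large multiple of $s_1s_2s_3$, and put $n=4t$ and $m_i=3t/s_i$. We ask that $F$ vanish to order at least $m_i$ at every point of $S_i\times S_i$, that is, that it lie in the $m_i$-th power of the maximal ideal there. The number of linear conditions is
$$\sum_{i=1}^3 s_i^2\,\frac{m_i(m_i+1)}{2}=\frac{27}{2}\,t^2+O(t),$$
while the space has dimension at least $(4t+1-g)^2=16t^2+O(t)$. So a non-zero solution $F$ exists for $t$ large.

Let $\sigma,\tau$ be admissible of degree $d$, and suppose that $u=F(\sigma,\tau)$ is not zero. Its poles are bounded by $n\sigma^\ast[P]+n\tau^\ast[P]$, so it has at most $8td$ of them. Let $z$ occur with coefficient $e>0$ in $\sigma^\ast\Delta_i=\tau^\ast\Delta_i$. Then $(\sigma(z),\tau(z))\in S_i\times S_i$, and local parameters at $\sigma(z)$ and at $\tau(z)$ both pull back to functions of order $e$ at $z$. Hence $\ord_z u\geq m_ie$. Since the $S_i$ are disjoint, $u$ has at least $\sum_i m_i\,ds_i=9td$ zeros, a contradiction.
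\end{pf}

\begin{pf}[Proof of Theorem~\ref{two}]
Take $n$ and $F$ as in Lemma~\ref{aux}. Write $F=\sum_j\varphi_j\otimes\psi_j$, where $(\psi_j)$ is a basis of $L(nP)$. Some $\varphi_j$ is non-zero, so for all but finitely many $x\in U$, the function $F(x,\cdot)$ is a non-zero element of $L(nP)$, and has at most $n$ zeros. By the two lemmas, it vanishes at every $y\neq P$ in the irreducible complete set containing $x$. That set therefore has at most $n+1$ elements. As $C(\bar k)$ is infinite, there are infinitely many finite complete sets, and $D$ is finitary by Theorem~\ref{one}.
\end{pf}

\begin{remark}
Two sets are not enough, as observed in \cite[\S2.3]{Be}. If $\lambda\in k^\ast$ is not a root of unity, take $C=D=\P^1$, $\pi_1(x)=x$ and $\pi_2(x)=\lambda x$. The sets $\{0\}$ and $\{\infty\}$ are complete and \'etale. But the irreducible complete set containing $1$ is infinite, so it cannot lie in a fiber of a non-constant function, and $D$ is not finitary.
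\end{remark}

\subsection{Complements}

Theorem~\ref{one} is stated in \cite[Theorem 2.2.1]{Be} as the equivalence of six conditions. One of the implications needs the following fact \cite[\S1.9]{Be}, whose proof we recall.

\begin{lemma}\label{infinite}
Every self-correspondence has infinitely many irreducible complete sets.
\end{lemma}
\begin{pf}
Suppose that each of them contains one of the points $x_1,\dots,x_r$. Choose a finitely generated subfield $k_0$ of $k=\bar k$ over which $C$, $D$, $\pi_1$, $\pi_2$, the $x_j$ and some non-constant function $f$ on $C$ are defined. Let $d=\max(\deg\pi_1,\deg\pi_2)$. If one end of an edge is rational over a field $K\supset k_0$, the other is rational over an extension of $K$ of degree $\leq d$. So every point of $C$ is rational over a finite extension of $k_0$ whose degree has no prime factor $>d$. Since $f:C\to\P^1$ is onto, every element of $k$ lies in such an extension.

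Now $k_0$ is finite over a subfield $k_1$ which is $\F_p$, $\Q$, or a field of rational functions over one of these. Let $\ell$ be a prime larger than $d$ and $[k_0:k_1]$. There is an irreducible polynomial of degree $\ell$ over $k_1$: this is standard for $\F_p$, and follows from Eisenstein's criterion in the other cases. If $a\in k$ is one of its roots, then $\ell$ divides $[k_0(a):k_0]$, a contradiction.
\end{pf}

\begin{cor}\label{six}
For a self-correspondence $D$ over any field $k$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $D$ is finitary;
\item[(ii)] $D_{\bar k}$ is finitary;
\item[(iii)] the irreducible complete sets have bounded finite cardinality;
\item[(iv)] no irreducible complete set is infinite;
\item[(v)] only finitely many irreducible complete sets are infinite;
\item[(vi)] $D$ has infinitely many finite complete sets.
\end{itemize}
\end{cor}
\begin{pf}
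If $h$ is non-constant and invariant, every irreducible complete set lies in a fiber of $h$, and so has at most $\deg h$ elements. This gives (ii) $\Rightarrow$ (iii). The implications (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v) are immediate, (v) $\Rightarrow$ (vi) follows from Lemma~\ref{infinite}, and (vi) $\Rightarrow$ (i) from Theorem~\ref{one}.
\end{pf}

\section{The operator attached to a self-correspondence}\label{secoperator}

\subsection{Linearly finitary self-correspondences}

Let $k$ be any field. Through $\pi_2^\ast$, the ring $k(D)$ is a finite \'etale $k(C)$-algebra. Let $\tr$ be its trace, and define a $k$-linear endomorphism of $k(C)$ by $T_Df=\tr(\pi_1^\ast f)$. Following \cite{Be}, $D$ is {\it linearly finitary} if a non-zero polynomial of $k[X]$ annihilates $T_D$. Bella\"iche's second theorem is phrased with this notion. To deduce it from Theorem~\ref{two} we need the following easy fact, which is also in \cite[\S3.4]{Be}.

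\begin{prop}\label{linear}
If $D$ is finitary, then $T_D$ is annihilated by a monic polynomial with integer coefficients.
\end{prop}
\begin{pf}
Let $h\in k(C)$ be non-constant and invariant. Let $\Omega$ be an algebraic closure of $k(h)$, and $\Sigma$ the finite non-empty set of $k(h)$-embeddings $k(C)\to\Omega$. For $\sigma\in\Sigma$ and $f\in k(C)$ we have
$$\sigma(T_Df)=\sum_\rho\rho(\pi_1^\ast f),$$
where $\rho$ runs over the ring homomorphisms $k(D)\to\Omega$ with $\rho\circ\pi_2^\ast=\sigma$. Each $\rho\circ\pi_1^\ast$ belongs to $\Sigma$, because $\pi_1^\ast$ and $\pi_2^\ast$ agree on $k(h)$. So the injection $k(C)\to\Omega^\Sigma$, $f\mapsto(\sigma f)_\sigma$, intertwines $T_D$ with a square matrix of integers. By the Cayley--Hamilton theorem, the characteristic polynomial of that matrix annihilates $T_D$.
\end{pf}

\begin{cor}[Bella\"iche]
A self-correspondence with three distinct irreducible finite equiramified complete sets is linearly finitary.
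\end{cor}
\begin{pf}
Combine Theorem~\ref{two} and Proposition~\ref{linear}.
\end{pf}

\begin{thebibliography}{BMT}

\bibitem[BMT]{BMT} J.~Bell, R.~Moosa and A.~Topaz, {\it Invariant hypersurfaces}, J. Inst. Math. Jussieu {\bf 21} (2022), 713--739.

\bibitem[Be]{Be} J.~Bella\"iche, {\it On self-correspondences on curves}, Algebra Number Theory {\bf 17} (2023), 1867--1899. Our references and comparisons are to the version arXiv:2004.09689.

\bibitem[Bo]{Bo} E.~Bombieri, {\it Counting points on curves over finite fields (d'apr\`es S.~A.~Stepanov)}, S\'eminaire Bourbaki 1972/73, expos\'e 430.

\bibitem[Bu]{Bu} M.~Buchacher, {\it On finite orbits of infinite correspondences}, arXiv:2511.07172.

\bibitem[Ca]{Ca} S.~Cantat, {\it Invariant hypersurfaces in holomorphic dynamics}, Math. Res. Lett. {\bf 17} (2010), 833--841.

\bibitem[DZ]{DZ} Z.~Ding and M.~E.~Zieve, {\it Shared values of meromorphic functions on a compact Riemann surface}, arXiv:2103.07917.

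\bibitem[HP]{HP} E.~Hallouin and M.~Perret, {\it Recursive towers of curves over finite fields using graph theory}, arXiv:1212.3465.

\bibitem[Kr]{Kr} R.~Krishnamoorthy, {\it Correspondences without a core}, Algebra Number Theory {\bf 12} (2018), 1173--1214.

\bibitem[PS]{PS} R.~Piene and B.~Shapiro, {\it Composition loci, invariant Bezoutians, and finite-orbit correspondences}, arXiv:2611.16763.

\end{thebibliography}

\end{document}
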